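\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[centering,margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CX}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

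\title{Q-Systems, Factorization Dynamics, and Nonresonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Williams identified the $Q$-systems of simply-laced and twisted type with factorization mappings on quotients of Coxeter double Bruhat cells, and deduced their Liouville integrability from the Poisson-Lie theory of Coxeter-Toda lattices. We give a short proof of this theorem that uses no Poisson-Lie theory. The identification comes from one identity in $SL_2$. Integrability comes from setting half of the coordinates to zero. There the conserved quantities become characters restricted to the Cartan subgroup, so they are independent, and a comparison of lowest-order terms shows that they commute. A variant of the argument treats all affine Kac-Moody groups.
\end{abstract}

\maketitle

\section{Introduction}

The characters of Kirillov-Reshetikhin modules satisfy quadratic recurrences known as $Q$-systems \cite{KR,HKOTT}. Kedem and Di Francesco \cite{Ked,DFK09} recognized these recurrences as exchange relations in cluster algebras. Williams \cite{W15} then located the cluster algebras of simply-laced and twisted type inside Lie groups, and used this to prove that the recurrences are integrable. The purpose of this note is to give an elementary proof of his result.

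Let $G$ be an adjoint group with Cartan matrix $C$, Cartan subgroup $H$ and Coxeter element $c$. Let $H$ act on the double Bruhat cell $G^{c,c}$ by conjugation.

\begin{thm*}[Williams; \ref{thm:amalg}, \ref{thm:fact}, \ref{thm:finite}, \ref{thm:Q}]
Amalgamation turns the cluster structure of $G^{c,c}$ into one on $G^{c,c}/H$, with exchange matrix $\left(\begin{smallmatrix}0&-C^t\\ C^t&0\end{smallmatrix}\right)$. One round of mutations acts on $G^{c,c}/H$ as a factorization mapping. If $C$ has finite type, the same mutations act on cluster variables as the normalized $Q$-system attached to $C$, and both the factorization mapping and the $Q$-system are discrete integrable in the Liouville sense.
\end{thm*}

In type $A$ this goes back to \cite{DFK10,GSV}. The general proof in \cite{W15} takes integrability from Hoffmann, Kellendonk, Kutz and Reshetikhin \cite{HKKR}. It thereby relies on the standard Poisson-Lie structure of $G$, on the fact that the cluster charts are Poisson for it, and on the involutivity of class functions \cite{STS}. Lin's later treatment \cite{Lin} rests on the same results. Other proofs, by dimers \cite{Vic} or by Macdonald-Koornwinder theory \cite{DFK24}, are confined to classical types.

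Here we obtain involutivity from the dynamics itself. In suitable coordinates $x,t\in H$, the map is
\[
t'=t\prod_k(1+x_k)^{-\al_k^\vee},\qquad x'=xt'.
\]
It fixes every point of the locus $x=0$, and to leading order it multiplies $x^m$ by $t^m$. A conserved quantity that vanishes at $x=0$ must therefore vanish identically. The bracket of two conserved quantities is conserved and visibly vanishes at $x=0$, so it is zero. Independence is read off on the same locus.

In affine type one monomial in $x$ is itself conserved. A small change in the argument accommodates this.

\begin{thm*}[Williams; \ref{thm:affine}]
If $C$ has affine type, the factorization mapping is discrete integrable on every symplectic leaf that it preserves. The conserved quantities are constant terms of characters of finite-dimensional representations.
\end{thm*}

The proof in \cite{W15} treats the distinguished leaf by adapting \cite{W13}, which develops Poisson-Lie theory for ind-groups. See \cite{FM} for affine type $A$. The final section of \cite{W15}, on the twist automorphism, is a separate result that we do not revisit.

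The ideas we use have a long history. Refactorization by moves in $SL_2$ is standard \cite{FZ,HKKR,FG}. The comparison of lowest-order terms is the nonresonance argument of Birkhoff normal form theory; see Ito \cite{Ito89,Ito92} for the nonresonant and simply resonant cases. It is an algebraic counterpart of Moser's proof of involutivity by scattering \cite{Mos}, and a uniqueness argument for series solutions is also used for the quantum $Q$-system in \cite{DFK24}. In affine type we adapt Herman's proof that nonresonant invariant tori are Lagrangian \cite{Her}. Our contribution is the observation that these arguments, applied at $x=0$, can replace all of the Poisson-Lie theory.

\section{Cluster Algebras and Double Bruhat Cells}

This section contains only conventions and standard facts.

\subsection{Seeds}

A seed consists of an index set with some indices frozen, an exchange matrix $B$, and positive integers $d_a$ such that $B_{ab}d_b$ is skew-symmetric. We encode $B$ by the bivector $\frac12\sum B_{ab}d_b\,v_a\wedge v_b$, where the $v_a$ are formal basis vectors. The seed has a torus $\CA$ with coordinates $A_a$, a Poisson torus $\CX$ with coordinates $X_a$, and a map $p\colon\CA\to\CX$:
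\[
\{X_a,X_b\}=B_{ab}d_bX_aX_b,\qquad p^*X_a=\prod_bA_b^{B_{ab}}.
\]
Write $[n]_+=\max(n,0)$. Mutation at an unfrozen index $k$ negates row and column $k$ of $B$, and adds $\frac12(|B_{ak}|B_{kb}+B_{ak}|B_{kb}|)$ to each other entry $B_{ab}$. It fixes $A_a$ for $a\ne k$, and otherwise acts by
\[
A_kA_k'=\prod_bA_b^{[B_{kb}]_+}+\prod_bA_b^{[-B_{kb}]_+},\qquad
X_k'=X_k^{-1},\qquad
X_a'=X_aX_k^{[B_{ak}]_+}(1+X_k)^{-B_{ak}}.
\]
Suppose a sequence of mutations $\wh\mu$ changes $B$ only by a permutation $\si$ of the indices. Then $\wh\mu$, followed by relabeling, defines rational automorphisms of $\CA$ and $\CX$. Both are denoted $\wh\mu_\si$.

Amalgamation \cite{FG,W15} glues pairs $\{a,b\}$ of frozen indices with $B_{ab}=0$ and $d_a=d_b$. One sets $v_a=v_b$ in the bivector, gives the glued index the coordinate $X_aX_b$, and may declare it unfrozen.

\subsection{Coxeter Double Bruhat Cells}

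Let $C_{ij}=\langle\al_i^\vee|\al_j\rangle$ be a symmetrizable $r\times r$ Cartan matrix, with $S_{ij}=d_iC_{ij}$ symmetric. Let $G$ be the associated semisimple or Kac-Moody group modulo its center. Its Cartan subgroup is $H=\Hom(\Lambda,\BC^*)$, where $\Lambda=\bigoplus\BZ\al_i$. For elements $x,y,t\in H$ we write $x_i=x^{\al_i}$, and so on. We identify $m\in\BZ^r$ with $\sum m_i\al_i$, so that $x^m=\prod x_i^{m_i}$.

The root subgroups $E_i(s)=\exp(se_i)$ and $F_i(s)=\exp(sf_i)$ satisfy
\[
hE_i(s)h^{-1}=E_i(h^{\al_i}s),\qquad hF_i(s)h^{-1}=F_i(h^{-\al_i}s)\qquad(h\in H),
\]
and $E_i(s)$ commutes with $F_j(s')$ for $i\ne j$. Multiplying $2\times2$ matrices gives
\begin{equation}\label{eq:sl2}
F_i(1)E_i(s)=E_i\Bigl(\frac{s}{1+s}\Bigr)F_i(1+s)\,(1+s)^{-\al_i^\vee}.
\end{equation}
Put
\[
E=E_1(1)\cdots E_r(1),\qquad F=F_1(1)\cdots F_r(1),\qquad E(x)=E_1(x_1)\cdots E_r(x_r).
\]
Then $E(x)$ is defined for all $x\in\BC^r$, and equals $xEx^{-1}$ when $x\in H$.

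Let $c=s_1\cdots s_r$ and $G^{c,c}=B_+cB_+\cap B_-cB_-$, where $B_\pm$ are the opposite Borel subgroups. The maps
\begin{equation}\label{eq:charts}
(h,x,h')\mapsto hFxEh'\qquad\text{and}\qquad(h,x,h')\mapsto hExFh'
\end{equation}
are open immersions $H^3\to G^{c,c}$. This is \cite[Theorem 1.2]{FZ}; see \cite{FG} for adjoint groups and \cite{W13} for Kac-Moody groups.

The cluster structure of $G^{c,c}$ is defined \cite{FG} by taking the first map as the $\CX$-torus of a seed $\Si_{\mathbf i}$. Its coordinates are $X_{-i}=h^{\al_i}$, $X_i=x^{\al_i}$ and $X_{i+r}=(h')^{\al_i}$, each with symmetrizer $d_i$. The indices $-i$ and $i+r$ are frozen. Write $v_i^0,v_i^1,v_i^2$ for the basis vectors of $-i,i,i+r$. The bivector of $\Si_{\mathbf i}$ has one contribution from each $F_i$ and one from each $E_i$:
\begin{equation}\label{eq:bivector}
\frac12\sum_{i,j}S_{ij}\Bigl(v_j^{[j<i]}\wedge(v_i^1-v_i^0)+v_j^{1+[j<i]}\wedge(v_i^1-v_i^2)\Bigr).
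\end{equation}
Here $[j<i]$ is $1$ if $j<i$ and $0$ otherwise. The resulting bracket is the standard Poisson-Lie bracket, but we will not need this. As in \cite{W15}, we understand $G^{c,c}/H$ as the quotient of a suitable dense open subset.

\section{Factorization Dynamics}

We first describe the seed of $G^{c,c}/H$ and compute its cluster automorphism. We then recognize this automorphism in the group and prove that it is integrable.

\begin{defn}
The seed $\Si_C$ has unfrozen indices $1,\dots,2r$, symmetrizers $d_{i+r}=d_i$, and exchange matrix
\[
B=\begin{pmatrix}0&-C^t\\ C^t&0\end{pmatrix}.
\]
We identify its torus $\CX$ with $H\times H$ by $X_i=x_i$ and $X_{i+r}=y_i$. Let $\wh\mu=\mu_1\circ\cdots\circ\mu_r$, and let $\si$ exchange $i$ with $i+r$.
\end{defn}

\begin{thm}\label{thm:amalg}
Gluing $-i$ to $i+r$ for all $i$ amalgamates $\Si_{\mathbf i}$ to $\Si_C$. The amalgamation map is the quotient of the chart of $\Si_{\mathbf i}$ by conjugation, so $(x,y)\mapsto FxEy$ is an open immersion $\CX\to G^{c,c}/H$.
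\end{thm}

\begin{proof}
No term $v_i^0\wedge v_i^2$ occurs in \eqref{eq:bivector}, so the gluing is allowed. Setting $v_i^2=v_i^0$ leaves
\[
\tfrac12\sum S_{ij}(v_j^0+v_j^1)\wedge(v_i^1-v_i^0)=-\sum S_{ij}\,v_i^1\wedge v_j^0,
\]
which is the bivector of $\Si_C$. The $H$-orbit of $hFxEh'$ contains exactly one point with $h=1$, namely $FxE\,hh'$.
\end{proof}

\begin{remark}
The matrix $B_C$ displayed in \cite{W15} is $-B$, although gluing the matrix in Lemma 3.3 of that paper gives $B$. The sign is immaterial. Inverting all the $X_a$ carries the cluster transformations for $B$ to those for $-B$ and negates the bracket, and the exchange relations for the $A_a$ are the same for both signs.
\end{remark}

From now on we set
\[
t=xy,\qquad \ka(x)=\prod_k(1+x_k)^{-\al_k^\vee}.
\]
Since $\{y_i,x_j\}=S_{ij}y_ix_j$ and $S$ is symmetric, the bracket in the coordinates $(x,t)$ is
\begin{equation}\label{eq:bracket}
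\{x_i,x_j\}=\{t_i,t_j\}=0,\qquad\{t_i,x_j\}=S_{ij}t_ix_j.
\end{equation}

\begin{prop}\label{prop:T}
The sequence $\wh\mu$ changes $B$ by the permutation $\si$. The automorphism $T=\wh\mu_\si$ of $\CX$ is Poisson, and sends $(x,y)$ to $(x^2y\ka(x),x^{-1})$. In the coordinates $(x,t)$,
\begin{equation}\label{eq:T}
T(x,t)=(xt',t'),\qquad t'=t\ka(x).
\end{equation}
\end{prop}

\begin{proof}
The upper left block of $B$ is zero. So mutation at $k\le r$ does not affect the row, column or coordinate of any other index $j\le r$, and $\wh\mu$ negates the off-diagonal blocks. Mutation at $k$ adds $\frac12(C_{ki}|C_{jk}|-|C_{ki}|C_{jk})$ to $B_{i+r,j+r}$. This is zero unless $i\ne j$ and $k\in\{i,j\}$, and those two contributions cancel. Hence $\wh\mu(B)=-B$, which is $B$ permuted by $\si$.

The mutated coordinates are $x_i^{-1}$ and $y_ix_i^2\prod_k(1+x_k)^{-C_{ki}}$, which gives the formulas for $T$. Finally, $T$ is the composite of the shears $t\mapsto t\ka(x)$ and $x\mapsto xt$. These preserve \eqref{eq:bracket} because $S_{ik}C_{kj}=d_kC_{ki}C_{kj}$ and $S_{ij}$ are symmetric in $i$ and $j$.
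\end{proof}

\begin{thm}\label{thm:fact}
A generic point of $G^{c,c}/H$ is represented by $(Eh_1)(Fh_2)$ for unique $h_1,h_2\in H$, and $T$ is the factorization mapping
\[
(Eh_1)(Fh_2)\mapsto(Fh_2)(Eh_1).
\]
In particular, $T$ preserves every conjugation-invariant function on $G$.
\end{thm}

\begin{proof}
Since $E_i$ commutes with $F_j$ for $i\ne j$,
\begin{equation}\label{eq:lax}
FxEy=FE(x)t=F_1(1)E_1(x_1)\cdots F_r(1)E_r(x_r)\,t.
\end{equation}
Apply \eqref{eq:sl2} to each pair, and move the factors $(1+x_k)^{-\al_k^\vee}$ to the right end. Each such move rescales the arguments of $E_i$ and $F_i$ by reciprocal scalars, so the product of these two arguments remains $x_i$. Thus for some $h\in H$,
\[
FxEy=\prod_{i=1}^rE_i(x_ih^{-\al_i})F_i(h^{\al_i})\cdot t'.
\]
Conjugating by $h$ gives $E(x)Ft'$. Conjugating this by $x^{-1}$ gives $(Ex^{-1})(Fxt')$. So we may take $h_1=x^{-1}$ and $h_2=xt'$, and these are unique because the second map in \eqref{eq:charts} is injective. Reversing the two factors gives $F(xt')Ex^{-1}$, the point with coordinates $T(x,y)$.
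\end{proof}

A birational symplectic map of a $2n$-dimensional variety is \emph{discrete integrable in the Liouville sense} if it has Poisson-commuting conserved quantities, $n$ of which have generically independent differentials. Let
\[
R=\BC[t_1^{\pm1},\dots,t_r^{\pm1}][x_1,\dots,x_r]\subset\BC[\CX].
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Any two $T$-invariant elements of $R$ Poisson commute.
\end{lemma}

\begin{proof}
Their bracket $f$ is $T$-invariant because $T$ is Poisson. By \eqref{eq:bracket}, $f$ lies in $R$ and vanishes at $x=0$. Suppose $f\ne0$, and let $\phi(t)x^m$ be a nonzero term of $f$ of least total degree in $x$. Then $m\ne0$. By \eqref{eq:T}, the map $T$ is regular near $x=0$, and it sends any term $\psi(t)x^n$ to $t^n\psi(t)x^n$ plus terms of higher degree in $x$. Comparing coefficients of $x^m$ in $T^*f=f$ gives $t^m\phi(t)=\phi(t)$. This is impossible for $m\neq0$.
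\end{proof}

\begin{thm}\label{thm:finite}
If $C$ has finite type, the conjugation-invariant functions on $G$ restrict to an integrable system on $G^{c,c}/H$, and $T$ is discrete integrable in the Liouville sense.
\end{thm}

\begin{proof}
The torus $\CX$ is symplectic of dimension $2r$, since $S$ is invertible. For $\chi\in\BC[G]^G$, the function $\chi(FE(x)t)$ lies in $R$, and it is $T$-invariant by Theorem \ref{thm:fact}. These functions commute by Lemma \ref{lem:key}.

If $\chi$ is a character, its value at $x=0$ is $\chi(Ft)=\chi(t)$, since $F$ is unitriangular in an ordered basis of weight vectors. The restrictions of characters to $H$ span the Weyl invariants $\BC[H]^W$, a ring of transcendence degree $r$. Choose $\chi_1,\dots,\chi_r$ with algebraically independent restrictions. Then the element $\det\bigl(\partial\chi_j(FE(x)t)/\partial t_k\bigr)$ of $R$ is nonzero at $x=0$, hence nonzero.
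\end{proof}

\section{Q-Systems}

It remains to rewrite $T$ in cluster variables. In this section $C$ has finite type.

\begin{defn}
The $Q$-system attached to $C$ is the recurrence
\[
(Q^{(i)}_n)^2=Q^{(i)}_{n-1}Q^{(i)}_{n+1}+\prod_{j\ne i}(Q^{(j)}_n)^{-C_{ji}},\qquad1\le i\le r,\quad n\in\BZ.
\]
\end{defn}

For $C$ of simply-laced type $X_r$, this is the $Q$-system of type $X_r^{(1)}$. For $C$ of type $C_r$, $B_r$, $F_4$ or $G_2$, it is the $Q$-system of twisted type $A_{2r-1}^{(2)}$, $D_{r+1}^{(2)}$, $E_6^{(2)}$ or $D_4^{(3)}$, respectively \cite{HKOTT}. These are exactly the systems considered in \cite{W15}.

As $C$ is invertible, there are $\epsilon_j\in\BC^*$ with $\prod_j\epsilon_j^{C_{ji}}=-1$ for all $i$. Following \cite{Ked,DFK09}, we rescale by $\wt Q^{(i)}_n=\epsilon_iQ^{(i)}_n$. This gives the equivalent normalized system
\begin{equation}\label{eq:Q}
\wt Q^{(i)}_{n-1}\wt Q^{(i)}_{n+1}=(\wt Q^{(i)}_n)^2+\prod_{j\ne i}(\wt Q^{(j)}_n)^{-C_{ji}}.
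\end{equation}

\begin{thm}\label{thm:Q}
Put $A_i=\wt Q^{(i)}_{n-1}$ and $A_{i+r}=\wt Q^{(i)}_n$ on the torus $\CA$ of $\Si_C$. Then $\wh\mu_\si$ is the time step $n\mapsto n+1$ of \eqref{eq:Q}, and $p$ intertwines it with the factorization mapping. The $Q$-system is discrete integrable in the Liouville sense, with conserved quantities
\[
\chi(Fq_n^{-1}Eq_{n-1}),\qquad\chi\in\BC[G]^G,\qquad q_n=\prod_j(\wt Q_n^{(j)})^{\al_j^\vee}.
\]
\end{thm}

\begin{proof}
Since $B_{i,j+r}=-C_{ji}$, the exchange relation at $i\le r$ is \eqref{eq:Q} with $A_i'=\wt Q^{(i)}_{n+1}$. This proves the first claim.

The map $p$ is given by $x=q_n^{-1}$ and $y=q_{n-1}$. The right side of \eqref{eq:Q} equals $(\wt Q^{(i)}_n)^2(1+x_i)$, so $q_{n+1}^{-1}=x^2y\ka(x)$. Hence $(q_{n+1}^{-1},q_n)=T(x,y)$.

Finally, $\det B\neq0$, so $p$ is a finite covering. The symplectic form of $\CX$ and the integrable system of Theorem \ref{thm:finite} therefore pull back to $\CA$, where the time step preserves them.
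\end{proof}

\begin{example}
In type $A_1$ we have $t'=t/(1+x)^2$ and $x'=xt'$, where $x=\wt Q_n^{-2}$ and $t=\wt Q_{n-1}^2/\wt Q_n^2$. The adjoint character plus $1$ is
\[
t+2(1+x)+\frac{(1+x)^2}{t}=\Bigl(\frac{\wt Q_{n-1}+\wt Q_{n+1}}{\wt Q_n}\Bigr)^2.
\]
At $x=0$ it reduces to $t+2+t^{-1}$.
\end{example}

\section{Affine Type}

Now let $C$ be of affine type, put $\ell=r-1$, and let $\de=\sum\de_i\al_i$ be the minimal positive imaginary root. The $\de_i$ are positive and coprime, and they span the kernel of $S$. By \eqref{eq:bracket}, the symplectic leaves of $\CX$ are the common level sets of $t^\de$ and $w=x^\de$, and have dimension $2\ell$.

By \eqref{eq:T}, the map $T$ fixes $t^\de$ and multiplies $w$ by $t^\de$. So the leaves it preserves are those on which $t$ lies in the torus $H_0=\{t^\de=1\}$. Among them is the distinguished leaf $p(\CA)=\{t^\de=w=1\}$.

We use the loop realization \cite[Theorems 7.4 and 8.3]{Kac}. It provides a node $o$ with $\de_o=1$ and a simple Lie algebra $\fs$ with the following properties.
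\begin{itemize}
\item The derived Kac-Moody algebra, modulo its center, is a (possibly twisted) loop algebra inside $\fs[z^{\pm1}]$.
\item The generators $e_o$ and $f_o$ have degrees $1$ and $-1$ in $z$, and the other $e_i,f_i$ have degree $0$.
\item The Lie algebra of $H_0$ lies in a Cartan subalgebra of $\fs$, and the simple roots of $\fs$ restrict to the $\al_i$ with $i\ne o$.
\end{itemize}
The $t_i$ with $i\ne o$ are coordinates on $H_0$.

Let $V$ be a finite-dimensional representation of the adjoint group of $\fs$. Then $V[z^{\pm1}]$ is an integrable module graded by $\Lambda$, with $z$ of degree $\de$, so $G$ acts on it. The normal subgroup $G_0$ generated by $H_0$ and the root subgroups acts $\BC[z^{\pm1}]$-linearly. For $g\in G_0$, let $\chi_V(g)$ be the constant term in $z$ of the trace of $g$. Conjugation by $H$ only rescales $z$ in this trace, so $\chi_V$ is invariant under conjugation by all of $G=HG_0$. By Theorem \ref{thm:fact}, the function $\chi_V=\chi_V(FE(x)t)$ on $\BC^r\times H_0$ is $T$-invariant.

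\begin{thm}\label{thm:affine}
On every leaf with $t^\de=1$, the functions $\chi_V$ form an integrable system. Hence $T$ is discrete integrable in the Liouville sense on each of these leaves.
\end{thm}

\begin{proof}
\emph{Independence.} Expand the exponentials in \eqref{eq:lax}. Only terms of degree $0$ in $\Lambda$ contribute to $\chi_V$, so
\[
\chi_V=\tr_V\bigl(D_1(x_1)\cdots D_r(x_r)\,t\bigr),\qquad D_i(s)=\sum_{n\ge0}\frac{s^nf_i^ne_i^n}{(n!)^2}.
\]
Each $D_i(s)$ preserves the weight spaces of $H_0$. Choose irreducible $V_1,\dots,V_\ell$ whose highest weights restrict to linearly independent characters $\lambda_j$ of $H_0$. Order the monomials in $(t_i)_{i\ne o}$ by total degree. The weight space of $\lambda_j$ in $V_j$ is a line, and all other weights have lower degree. So $\chi_{V_j}$ has top term $P_j(x)t^{\lambda_j}$, where $P_j$ is a product of one-variable polynomials in the $x_i$, each with constant term $1$.

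It follows that the Jacobian $J=\det(t_k\,\partial\chi_{V_j}/\partial t_k)$, with $k\ne o$, has top term a nonzero constant times $\prod_jP_j(x)t^{\lambda_j}$. No $x_i$ is constant on a leaf. Hence $J$ does not vanish identically on any leaf, nor on the locus $x=0$.

\emph{Commutativity.} Let $(S^{ij})$ be the inverse of $(S_{ij})_{i,j\ne o}$. Up to sign, the symplectic form of each leaf is the restriction of
\[
\omega=\sum_{i,j\ne o}S^{ij}\,d\log t_i\wedge d\log x_j.
\]
Since $T$ preserves $w$ and is symplectic on the leaves, it preserves $\omega\wedge d\log w$.

Choose $\tau\in H_0$ such that $J(0,\tau)\ne0$ and $\tau^m\ne1$ for all $m\in\Lambda\smallsetminus\BZ\de$. Such points are dense in $H_0$. Near $(0,\tau)$, the common level set $L$ of $\chi_{V_1},\dots,\chi_{V_\ell}$ through this point is a graph $t=t(x)$ over a neighborhood of $0\in\BC^r$. The map $T$ preserves the germ of $L$, and acts on it by $x_i\mapsto x_i(\tau^{\al_i}+O(x))$.

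Consider a differential form $\theta=\sum_{m\ge0}x^m\theta_m$ on $L$, where each $\theta_m$ has constant coefficients in the basis $d\log x_1,\dots,d\log x_r$. We claim that if $\eta=d\theta\wedge d\log w$ is $T$-invariant, then $\eta=0$. Indeed,
\[
\eta=\sum_mx^m\eta_m,\qquad\eta_m=d\log x^m\wedge\theta_m\wedge d\log w,
\]
so $\eta_m=0$ whenever $m\in\BZ\de$. On the other hand, $dx_j=x_j\,d\log x_j$, so $T^*(x^m\eta_m)$ equals $\tau^mx^m\eta_m$ plus terms of higher degree in $x$. A nonzero term of $\eta$ of least degree would thus have $\tau^m=1$, that is, $m\in\BZ\de$. This proves the claim.

Taking $\theta=\sum S^{ij}\log t_i(x)\,d\log x_j$ shows that the $\ell$-dimensional intersections of $L$ with the leaves are Lagrangian. Taking $\theta=\chi_V|_L$ shows that every $\chi_V$ is locally constant on these intersections. Hence every bracket $\{\chi_V,\chi_{V'}\}$ vanishes on $L$.

Now fix one such $\tau$, and use $(x,\chi_{V_1},\dots,\chi_{V_\ell})$ as local coordinates near $(0,\tau)$. Applying the above to nearby choices of $\tau$, we see that the Taylor coefficients in $x$ of $\{\chi_V,\chi_{V'}\}$ vanish for a dense set of values of the other coordinates. So the bracket vanishes near $(0,\tau)$. It is a regular function on $\BC^r\times H_0$, so it vanishes everywhere.
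\end{proof}

\end{document}
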